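\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\Ut}{|U_{\tau 4}|^2}
\newcommand{\dm}{\Delta m^2_{41}}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\sn}{\sigma_\mathrm{norm}}

\title{\boldmath Probing sterile--tau neutrino mixing at SHiP with the two neutrinos of $D_s$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that decay kinematics improves the sensitivity of a beam dump to tau neutrino disappearance. Every decay $D_s\to\tau\nu_\tau$ gives two tau neutrinos, with typical energies in the ratio $1:3.7$. For any production model and any aperture, both spectra are fixed by one unknown function, so that a single detector compares two copies of the same beam at different $L/E$. We apply this analytically to the Scattering and Neutrino Detector at SHiP, using a benchmark spectrum with 6,300 events and 10\% background. If the signal uncertainty is 10\% (20\%) and comes from $D_s$ production, the near detector alone reaches $\Ut\simeq0.023\ (0.032)$ at 90\% CL for $\dm\sim500\eV^2$. The best published projection for this detector is about $0.04$ for a 10\% uncertainty, and the published error model gives $0.037\ (0.063)$ with our inputs and test. With a far detector, the same constraint and a better division of the same total mass improve the reach from $0.0116$ to $0.0094$.}

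\begin{document}
\maketitle
\flushbottom

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many models of neutrino mass contain fermions with no standard model charges. If such a sterile neutrino is light, its mixing with the active flavors causes oscillations over distances where none are otherwise expected~\cite{Dasgupta,Acero}.

The mixing with the tau flavor is the least well known. Atmospheric data from IceCube-DeepCore give $\Ut<0.057$ (90\% CL) for $\dm\gtrsim1\eV^2$~\cite{IceCube}, and the first KM3NeT/ORCA limit is weaker~\cite{ORCA}. The flavor composition of astrophysical neutrinos has also been used~\cite{Bustamante}. None of these searches starts from a beam of tau neutrinos.

Choi et al.~\cite{Choi24} proposed a direct search with the Scattering and Neutrino Detector (SND) of SHiP~\cite{TP}. Near $\dm=500\eV^2$ they found $\Ut\sim0.08\ (0.1)$ for a systematic uncertainty of 10\% (20\%), and $0.02$ after adding a far detector with the same event yield. A later study by the same group, with different yields and a revised statistical treatment, reaches about $0.04$ with the near detector for a 10\% uncertainty, roughly twice that for 20\%, and the $10^{-2}$ level with two detectors~\cite{Choi25}. These are the best projections for SHiP known to us. The SHiP Collaboration has recently studied the electron and muon channels and left the tau channel for future work~\cite{SHiP26}. The near-detector results of Refs.~\cite{Choi24,Choi25} are limited by systematic uncertainty, which Ref.~\cite{Choi25} attributes mainly to the flux. Both papers describe it by one independent parameter in each bin of reconstructed energy.

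In this paper, we use the fact that the flux cannot vary in this way. The production of $D_s$ mesons is uncertain, but their decay is well known, and it places one soft and one hard tau neutrino in the beam. We derive the resulting constraint on the spectrum and construct a combination of bins in which most of the production uncertainty cancels. This improves the near-detector sensitivity by a factor of 1.6 to 2 for the setup of Ref.~\cite{Choi24}.

Several ingredients are known. Both neutrinos are included in existing flux calculations~\cite{Pasquali,Bai,Maciula}. The kinematics we use also underlies the near-to-far extrapolation of pion beams~\cite{Szleper} and the energy-peak method~\cite{Stecker,Agashe}. Propagating hadron production errors to the neutrino spectrum is standard in long-baseline experiments~\cite{T2K}, and correlations from common parents have been exploited for LHC neutrinos~\cite{Kling}. To our knowledge, the two neutrinos of $D_s$ decay have not been used to calibrate each other in an oscillation search.

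Section~\ref{sec:osc} fixes the notation, and Sec.~\ref{sec:spec} derives the factorized spectrum and evaluates it for SHiP. Section~\ref{sec:near} gives the statistical method and the sensitivity of the near detector. A far detector is added in Sec.~\ref{sec:far}, and we conclude in Sec.~\ref{sec:con}. No simulation is used: all our numbers follow from the formulas and tables below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tau Neutrino Disappearance in the 3+1 Model}
\label{sec:osc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We take one sterile neutrino with $U_{e4}=U_{\mu4}=0$. The three light states are effectively degenerate at SHiP, so the survival amplitude after a distance $L$ is $1-\Ut(1-e^{-i\varphi})$, where
\begin{equation}
 \varphi=\frac{\dm L}{2E_\nu}=2.534\,\frac{\dm}{\mathrm{eV}^2}\,\frac{L}{\mathrm{km}}\,\frac{\mathrm{GeV}}{E_\nu}.
\end{equation}
For neutrinos and antineutrinos alike,
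\begin{equation}
 P_{\tau\tau}=1-a\sin^2\frac{\varphi}{2},\qquad a\equiv4\Ut\left(1-\Ut\right).
\end{equation}
Event rates are linear in $a$. We therefore set limits on $a$ and convert them with $\Ut=(1-\sqrt{1-a})/2$.

The probability depends only on $L/E_\nu$. A second beam at lower energy can thus do the work of a second detector at a longer baseline, if its flux is tied to that of the first beam.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay Kinematics and the Tau Neutrino Spectrum at SHiP}
\label{sec:spec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The decay $D_s\to\tau\nu_\tau$ gives a \emph{direct} neutrino, and the decay of the tau gives a \emph{chain} neutrino. The tau travels only millimeters, so we treat both as emitted from one point. Since the $D_s$ has spin zero, the inclusive distribution in its rest frame is isotropic, whatever the tau polarization and decay mode:
\begin{equation}
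 dN=g(E^*)\,dE^*\frac{d\Omega^*}{4\pi},\qquad g(E^*)=\delta(E^*-E_d)+g_c(E^*).
 \label{eq:rest}
\end{equation}
Here $E_d=(m_{D_s}^2-m_\tau^2)/2m_{D_s}=0.182\GeV$, and the chain spectrum $g_c$ integrates to one.

Let the meson decay at position $\boldsymbol x$ with velocity $\boldsymbol\beta$. Neglecting its mass, the neutrino has rest-frame four-momentum $E^*(1,\boldsymbol n^*)$. The boost is linear, so the laboratory four-momentum is
\begin{equation}
 E_\nu(1,\boldsymbol n)=E^*\Lambda_{\boldsymbol\beta}(1,\boldsymbol n^*),\qquad
 E_\nu=\kappa E^*,\qquad \kappa=\gamma(1+\boldsymbol\beta\cdot\boldsymbol n^*).
\end{equation}
Neither the Doppler factor $\kappa$ nor the direction $\boldsymbol n$ depends on $E^*$. The same is then true of the acceptance $\Theta(\boldsymbol x,\boldsymbol n)$, which equals one if the neutrino crosses the detector and zero otherwise. For an arbitrary distribution $dN_{D_s}(\boldsymbol x,\boldsymbol\beta)$ of these decays, define
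\begin{equation}
 F(y)=\int dN_{D_s}\int\frac{d\Omega^*}{4\pi}\,\Theta(\boldsymbol x,\boldsymbol n)\,\delta(y-\ln\kappa).
\end{equation}
Multiplying Eq.~(\ref{eq:rest}) by $\Theta\,\delta(\ln E_\nu-\ln\kappa-\ln E^*)$, summing over the mesons and integrating over $E^*$ last, we obtain the unoscillated flux through the detector,
\begin{equation}
 \frac{d\Phi}{d\ln E_\nu}=F\!\left(\ln\frac{E_\nu}{E_d}\right)+\int dE^*\,g_c(E^*)\,F\!\left(\ln\frac{E_\nu}{E^*}\right).
 \label{eq:fact}
\end{equation}

Parton distributions, QCD scales, intrinsic transverse momentum, fragmentation, cascade production and the aperture all enter Eq.~(\ref{eq:fact}) only through $F$. No collinear approximation has been made. In particular, equal numbers of direct and chain neutrinos are expected in any aperture, and the direct spectrum determines the chain spectrum.

To evaluate the sensitivity we need a benchmark. From Ref.~\cite{Choi24} we take $N=6{,}300$ identified events for $2\times10^{20}$ protons on target (POT), a mean baseline of $31.5$~m, and a 20\% energy resolution, which we treat as Gaussian in $\ln E_\mathrm{rec}$. We also take its seven bins, of which the $i$-th covers $10\times1.5^{\,i-1}$ to $10\times1.5^{\,i}\GeV$ and has logarithmic width $h=\ln1.5$. We assume equal $D_s^+$ and $D_s^-$ spectra, as in the perturbative flux~\cite{Bai} used there. The cross section times the efficiency is approximated by $E_\nu^{\,p}$ with $p=3/2$. This combines the linear rise of the cross section with the tau-mass suppression factor, which roughly doubles between 15 and $60\GeV$~\cite{Kretzer}.

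Because $E_\nu^{\,p}=\kappa^pE^{*p}$, the variables $\kappa$ and $E^*$ are also independent among the detected events. We assign an event to the $j$-th \emph{parent bin} if $\kappa E_d$ lies in the $j$-th energy bin, with the bins continued to $j\le0$. Let $G_j$ be the fraction of events in this parent bin, spread uniformly in $\ln\kappa$. The number of them reconstructed in bin $i$ is
\begin{equation}
 n_{ij}=N\,G_j\,k_{i-j},\qquad n_i=\sum_j n_{ij},
 \label{eq:nij}
\end{equation}
where the kernel $k_m$ does not depend on production.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
Component & Number per decay & $x=2E^*/m_\tau$ & Event fraction & $z$\\
\hline
direct & 1 & 0.205 & 0.131 & 0\\
$\tau\to\pi\nu,\ K\nu$ & 0.115 & 0.99 & 0.160 & 3.88\\
$\tau\to\rho\nu,\ K^*\nu$ & 0.270 & 0.81 & 0.278 & 3.39\\
$\tau\to3\pi\nu$ & 0.183 & 0.54 & 0.103 & 2.39\\
other hadronic modes & 0.080 & 0.38 & 0.026 & 1.52\\
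$\tau\to\ell\bar\nu\nu$ & 0.352 & density $2x^2(3-2x)$ & 0.302 & $\le3.91$\\
\hline
\end{tabular}
\caption{Rest-frame spectrum, with branching fractions rounded from Ref.~\cite{PDG}. Each hadronic group is given one mass $m_h$, so that $x=1-m_h^2/m_\tau^2$. The last two groups have $m_h=1.2$ and $1.4\GeV$. Event fractions include the weight $x^{3/2}$, and $z=h^{-1}\ln(E^*/E_d)$.}
\label{tab:rest}
\end{table}

Table~\ref{tab:rest} gives the rest-frame spectrum. We neglect the velocity $0.10$ of the tau in the $D_s$ frame, which spreads $E^*$ by only 6\% (rms). In units of $h$, an event is displaced from its parent bin by $z=h^{-1}\ln(E^*/E_d)$. The widths of the two bins add a variance $2\times\frac1{12}$, and the resolution adds $(0.2/h)^2$, for a total of $0.41$. Treating this smearing as Gaussian gives
\begin{equation}
 k_m=\left\langle\frac{e^{-(m-z)^2/0.82}}{\sqrt{0.82\,\pi}}\right\rangle,
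\end{equation}
where the average is over the events in Table~\ref{tab:rest}. To the nearest $0.005$,
\begin{equation}
 (k_{-1},\dots,k_5)=(0.025,\ 0.085,\ 0.050,\ 0.125,\ 0.350,\ 0.320,\ 0.045).
\end{equation}
The two peaks are the direct and chain neutrinos. Their mean separation is $3.25$ bins, a factor of $3.7$ in energy. This is almost the ratio of the far and near baselines in Ref.~\cite{Choi24}.

For the parent distribution we choose
\begin{equation}
 (G_{-2},\dots,G_4)=(0.02,\ 0.05,\ 0.13,\ 0.25,\ 0.30,\ 0.20,\ 0.05),
 \label{eq:G}
\end{equation}
which is close to $dN/d\kappa\propto\kappa^3e^{-\kappa/24}$. The mean event energy is then $61\GeV$, in line with the value of about $60\GeV$ in the technical proposal~\cite{TP}. Equation~(\ref{eq:G}) is a benchmark and not a flux prediction, and we vary it in Sec.~\ref{sec:near}.

Oscillations reduce $n_i$ to $n_i(1-as_i)$, where $s_i$ is the mean of $\sin^2(\varphi/2)$ in the bin. We use the usual Gaussian average over $L/E_\nu$~\cite{Giunti},
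\begin{equation}
 s_i=\frac12\left(1-e^{-v\varphi_i^2/2}\cos\varphi_i\right),\qquad v=0.2^2+\frac{h^2}{12}=0.054 .
 \label{eq:si}
\end{equation}
The phase $\varphi_i$ is evaluated at $\bar E_i=E_i\,(n_{i+1}/n_{i-1})^{v/2h}$, which is the geometric bin center $E_i$ corrected for migration along the slope of the spectrum. Table~\ref{tab:n} collects the results.

\begin{table}[t]
\centering
\begin{tabular}{c|rrrrrrr|r|r|cc}
\hline
$i$ & $j=-2$ & $-1$ & 0 & 1 & 2 & 3 & 4 & $n_i$ & $\bar E_i$ [GeV] & $s_i^\mathrm{N}$ & $s_i^\mathrm{F}$\\
\hline
1 & 44 & 39 & 41 & 134 & 47 & 0 & 0 & 305 & 13.4 & 0.88 & 0.49\\
2 & 40 & 110 & 102 & 79 & 161 & 32 & 0 & 524 & 19.6 & 0.74 & 0.53\\
3 & 6 & 101 & 287 & 197 & 94 & 107 & 8 & 800 & 29.0 & 0.44 & 0.34\\
4 & 0 & 14 & 262 & 551 & 236 & 63 & 27 & 1153 & 42.9 & 0.23 & 0.78\\
5 & 0 & 0 & 37 & 504 & 661 & 158 & 16 & 1376 & 62.0 & 0.11 & 0.86\\
6 & 0 & 0 & 0 & 71 & 605 & 441 & 39 & 1156 & 88.0 & 0.06 & 0.62\\
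7 & 0 & 0 & 0 & 0 & 85 & 403 & 110 & 598 & 122 & 0.03 & 0.38\\
\hline
\end{tabular}
\caption{Unoscillated events $n_{ij}$, and oscillation factors for $\dm=525\eV^2$ at $31.5$~m (N) and $121.5$~m (F). The bins adjacent to the fitted range have $n_0=140$ and $n_8=158$.}
\label{tab:n}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sensitivity with the Near Detector}
\label{sec:near}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Eq.~(\ref{eq:fact}), an error in the production model changes $F$. It therefore rescales the \emph{columns} of Table~\ref{tab:n}, whereas the shape parameters of Refs.~\cite{Choi24,Choi25} rescale the \emph{rows}. For $\lambda$ times the reference yield, we write the mean count in bin $i$ as
\begin{equation}
 \mu_i=\lambda\Big[\sum_j(1+A+\alpha_j)\,m_{ij}+(1+B+\beta_i)\,b_i\Big],
 \label{eq:mu}
\end{equation}
where $m_{ij}=n_{ij}(1-as_i)$ is the signal and $b_i=rn_i$ the background.\footnote{The dependence of $s_i$ on the parent bin is neglected. This leaves the mean signal unchanged and affects its covariance only at order $a$.} Unless stated otherwise, $r=R_\mathrm{s/b}^{-1}=0.1$. The parameters $A$, $B$, $\alpha_j$ and $\beta_i$ are independent Gaussians with mean zero and width $\sn$.

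We call Eq.~(\ref{eq:mu}) the \emph{parent model}. Replacing $m_{ij}$ by $m_i\delta_{ij}$, with $m_i=\sum_jm_{ij}$, gives the \emph{bin-wise model} of the earlier studies. The two have the same number of nuisance parameters, the same bin width and the same $\sn$. In the parent model the signal uncertainty refers to $D_s$ production, which is what an experiment such as DsTau~\cite{DsTau} measures. Detector uncertainties are added at the end of this section.

We let the nuisance parameters fluctuate between repeated experiments, which plays the role of the bootstrap in Ref.~\cite{Choi25}. The counts $O_i$ are Poisson distributed for given $\mu_i$, so the covariance of $O_i/\lambda$ is
\begin{equation}
 C_{il}=\delta_{il}\frac{m_i+b_i}{\lambda}+\sn^2\Big[m_im_l+\sum_jm_{ij}m_{lj}+b_ib_l+\delta_{il}b_i^2\Big].
 \label{eq:C}
\end{equation}
For fixed weights $w_i$, consider the weighted deficit
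\begin{equation}
 T=\sum_iw_i\left(n_i+b_i-O_i/\lambda\right).
\end{equation}
Define $H_j=\sum_iw_in_{ij}$ and $S_j=\sum_iw_is_in_{ij}$, with sums $H$ and $S$ over $j$. Then $T$ has mean $aS$ and variance $V=w^TCw$, that is,
\begin{equation}
\begin{split}
 V(a)={}&\frac1\lambda\sum_iw_i^2n_i(1+r-as_i)+\sn^2\Big[(H-aS)^2+\sum_j(H_j-aS_j)^2\Big]\\
 &+\sn^2r^2\Big[H^2+\sum_iw_i^2n_i^2\Big].
\end{split}
\label{eq:V}
\end{equation}

Every bin contains hundreds of events, so we take $T$ to be Gaussian. We reject a point $(a,\dm)$ if $T<aS-Z\sqrt{V(a)}$, with $Z=1.28$. The true point is rejected with probability 10\%, so the remaining points form a 90\% confidence region. Without oscillation the median of $T$ is zero, and the median limit solves
\begin{equation}
 a^2S^2=Z^2V(a).
 \label{eq:limit}
\end{equation}
With $d_i=n_is_i$, the Cauchy--Schwarz inequality gives
\begin{equation}
 \frac{a^2S^2}{V(a)}\le a^2\,d^TC^{-1}d\equiv\Delta\chi^2(a),
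 \label{eq:CS}
\end{equation}
with equality for $w\propto C^{-1}d$. The right-hand side is the Gaussian $\Delta\chi^2$ of the no-oscillation data. Thus $Z^2=1.64$ is the standard one-sided limit~\cite{Cowan}, and $Z^2=4.61$ corresponds to the Wilks contour of Ref.~\cite{Choi24}. We quote both, and compare the two error models only at equal $Z$.

For the bin-wise model we use the best possible weights. We also drop the term $b_ib_l$, which can only strengthen its limit. The matrix $C$ is then diagonal plus rank one, and its inverse gives
\begin{equation}
 \Delta\chi^2=a^2\left[\sum_iq_it_i^2-\frac{\left(\sum_iq_it_i\right)^2}{\sn^{-2}+\sum_iq_i}\right],
 \label{eq:old}
\end{equation}
where
\begin{equation}
 t_i=\frac{s_i}{1-as_i},\qquad q_i=\frac{m_i^2}{(m_i+b_i)/\lambda+\sn^2(m_i^2+b_i^2)}.
\end{equation}
Take $\dm=525\eV^2$, the reference point of Ref.~\cite{Choi24}, with $\lambda=1$ and $\sn=10\%$. At $a=0.14$ one finds $\sum q_i=592$, $\sum q_it_i=216.4$ and $\sum q_it_i^2=150.6$, so that $\Delta\chi^2=1.63$. The one-sided limit is $\Ut=0.037$, close to the $0.04$ of Ref.~\cite{Choi25}. For $Z^2=4.61$ and $\sn=10\%\ (20\%)$ we obtain $0.058\ (0.097)$. Reference~\cite{Choi24} finds $0.08\ (0.1)$ with the Feldman--Cousins method and notes that its Wilks limits are stronger. Our benchmark therefore does not put the earlier analysis at a disadvantage.

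For the parent model, any explicit set of weights gives an attainable limit. We use
\begin{equation}
\begin{split}
 w^{(1)}&=(1,\ 0.70,\ 0.05,\ -0.20,\ -0.18,\ -0.08,\ -0.09),\\
 w^{(2)}&=(1,\ 0.50,\ -0.08,\ -0.19,\ -0.14,\ -0.03,\ -0.03),
\end{split}
\end{equation}
which are rounded and rescaled solutions of $Cw=d$ at $a=0$ for $\sn=10\%$ and 20\%. They compare the first two bins, where about half of the events are direct neutrinos, with the bins that contain the chain partners of these neutrinos. Table~\ref{tab:sums} lists the sums needed in Eq.~(\ref{eq:V}).

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
\hline
 & $w^{(1)}$ & $w^{(2)}$\\
\hline
$H_{-2},\dots,H_4$ & $72,\ 118,\ 68,\ -7,\ -58,\ -85,\ -21$ & $64,\ 83,\ 14,\ -20,\ -38,\ -52,\ -12$\\
$S_{-2},\dots,S_4$ & $60,\ 93,\ 82,\ 127,\ 100,\ 10,\ -2$ & $53,\ 71,\ 52,\ 108,\ 76,\ 2,\ -2$\\
$H,\ \ S$ & $87,\ \ 470$ & $39,\ \ 360$\\
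$\sum w_i^2n_i,\ \ \sum w_i^2n_is_i$ & $667,\ \ 475$ & $511,\ \ 380$\\
$(\sum H_j^2)^{1/2}$ & 187 & 126\\
$(\sum w_i^2n_i^2)^{1/2}$ & 596 & 502\\
\hline
\end{tabular}
\caption{Weighted sums of Table~\ref{tab:n} for the near detector at $\dm=525\eV^2$.}
\label{tab:sums}
\end{table}

The last two rows show the cancellation. For $w^{(1)}$, the shape error on $T$ is $187\,\sn$ in the parent model, and it would be $596\,\sn$ in the bin-wise model. Most of the remaining variance comes from slow parents with $j\le0$, whose direct neutrinos lie below $10\GeV$.

For $w^{(1)}$, $\lambda=1$ and $\sn=10\%$, the three terms of Eq.~(\ref{eq:V}) at $a=0$ are $733$, $424$ and $36$. Equation~(\ref{eq:limit}) becomes
\begin{equation}
 470^2a^2=1.64\left(1194-1562\,a+2662\,a^2\right).
 \label{eq:quad}
\end{equation}
Its positive root is $a=0.089$, which gives our main result,
\begin{equation}
 \Ut\simeq0.023\quad(90\%\ \mathrm{CL}).
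\end{equation}
In the same way, $w^{(2)}$ gives $V=1358-1889a+6302a^2$ for $\sn=20\%$. For $\sn=10\%$ and the full SHiP exposure of $6\times10^{20}$ POT~\cite{SHiP26}, that is $\lambda=3$, it gives $V=386-504a+1576a^2$. For the larger background $R_\mathrm{s/b}=2$ of Ref.~\cite{Choi25} we keep $w^{(1)}$, and the constant $1194$ in Eq.~(\ref{eq:quad}) becomes $2331$.

\begin{table}[t]
\centering
\begin{tabular}{ccc|cc|cc}
\hline
 & & & \multicolumn{2}{c|}{$Z^2=1.64$} & \multicolumn{2}{c}{$Z^2=4.61$}\\
POT & $\sn$ & $R_\mathrm{s/b}$ & bin-wise & parent & bin-wise & parent\\
\hline
$2\times10^{20}$ & 10\% & 10 & 0.037 & \textbf{0.023} & 0.058 & 0.038\\
$2\times10^{20}$ & 20\% & 10 & 0.063 & \textbf{0.032} & 0.097 & 0.056\\
$6\times10^{20}$ & 10\% & 10 & 0.034 & \textbf{0.017} & 0.055 & 0.029\\
$2\times10^{20}$ & 10\% & 2 & 0.041 & \textbf{0.033} & 0.066 & 0.056\\
\hline
\end{tabular}
\caption{Expected sensitivity to $\Ut$ with the near detector alone at $\dm=525\eV^2$.}
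\label{tab:near}
\end{table}

Table~\ref{tab:near} shows the resulting limits. The gain grows with the production uncertainty and with the exposure. Indeed, for $\sn=10\%$ the one-sided limit from Eq.~(\ref{eq:old}) only tends to $0.033$ as $\lambda\to\infty$, so no exposure brings the bin-wise analysis to $0.023$. The gain is smaller for $R_\mathrm{s/b}=2$, because the bin-to-bin error of the background does not cancel.

Part of the improvement arises because the decay averages over several parent bins. The relative shape error in one energy bin is $\sn(\sum_jn_{ij}^2)^{1/2}/n_i$, which lies between $0.46\,\sn$ and $0.71\,\sn$. The correlations between bins also matter. The parent model with $\sn=20\%$ has shape errors of 9--14\% and twice the normalization and background errors of the bin-wise model with $\sn=10\%$, yet it gives the stronger limit.

To see how the gain depends on the mass and on the benchmark, we use the information $I=d^TC^{-1}d$ at $a=0$. For small $a$ the limit is $a=Z/\sqrt I$. Evaluating Eq.~(\ref{eq:si}) at each mass and solving $Cw=d$ for $\lambda=1$ and $\sn=10\%$ gives Table~\ref{tab:mass}. The information increases by a factor of 2 to 3 in every case, including spectra that are softer or harder by a factor of $1.5$.

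\begin{table}[t]
\centering
\begin{tabular}{l|cccc|cc}
\hline
$\dm$ [eV$^2$] & 250 & 525 & 1000 & 2025 & 525 & 525\\
Mean event energy [GeV] & 61 & 61 & 61 & 61 & 41 & 92\\
\hline
$I$, bin-wise & 14 & 66 & 59 & 48 & 68 & 58\\
$I$, parent & 42 & 185 & 143 & 102 & $\ge164$ & 146\\
\hline
\end{tabular}
\caption{Information on $a$ in the near detector. In the last two columns $G_j$ is shifted by one bin, with $s_i$ held fixed. The entry $164$ uses only the first six energy bins.}
\label{tab:mass}
\end{table}

Finally, we consider errors that are not included in Eq.~(\ref{eq:mu}). A change $\delta n_i$ of the spectrum shifts $T$ by $|\delta T|=|\sum_iw_i\delta n_i|$. For $w^{(1)}$ we find the following.
\begin{itemize}
\item An error $\delta p$ in the energy dependence of the cross section times the efficiency gives $\delta n_i=\delta p\,n_i\ln(\bar E_i/\bar E_4)$ and $|\delta T|=870\,\delta p$.
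\item Independent efficiency errors $\eta$ in each bin give an rms shift of $596\,\eta$.
\item An energy scale error $\epsilon$ gives $\delta n_i\simeq-\epsilon\,(n_{i+1}-n_{i-1})/2h$ and $|\delta T|=980\,\epsilon$.
\item A $D_s^\pm$ production asymmetry $A_s$~\cite{Maciula} matters because a $D_s^+$ gives a direct neutrino and a chain antineutrino. For $\sigma_\nu\simeq2\sigma_{\bar\nu}$, the two event rates are multiplied by $1\pm A_s/3$. The direct events per bin are $(194,223,156,56,8,0,0)$, so $|\delta T|=200\,A_s$.
\end{itemize}
For illustration, let $\delta p=\eta=\epsilon=0.02$ and $A_s=0.05$, in addition to the full 10\% production error. This adds about $930$ to $V$, and the limit becomes $0.031$ with unchanged weights. The limit would return to the bin-wise value $0.037$, which contains no such addition, for $|\delta T|\simeq40$. This corresponds to $\delta p\simeq0.046$ or $\eta\simeq7\%$. The method therefore requires the relative response between about 15 and $55\GeV$ to be known to a few per cent.\footnote{We omit $D^\pm\to\tau\nu_\tau$, which contributes several per cent of the flux. It obeys Eq.~(\ref{eq:fact}) with $E_d=0.09\GeV$ and its own $F$, and would add small columns to Table~\ref{tab:n}.}

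%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adding a Far Detector at Fixed Total Mass}
\label{sec:far}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now add the far SND of Ref.~\cite{Choi24}, at a mean baseline of $121.5$~m. As in that work, it covers the same solid angle as the near SND and shares all its nuisance parameters. Let $\lambda_\mathrm{N}$ and $\lambda_\mathrm{F}$ be the two yields in units of 6,300 events. At fixed solid angle the area grows as $L^2$. For $2\times10^{20}$ POT, the total mass in units of the original SND is therefore
\begin{equation}
 M=\lambda_\mathrm{N}+\rho^2\lambda_\mathrm{F},\qquad\rho=121.5/31.5=3.86 .
\end{equation}
The most sensitive layout of Refs.~\cite{Choi24,Choi25} has equal yields, which here means $M=15.9$.

The information separates into two parts. In each bin define
\begin{equation}
 X_i=\frac{O_i^\mathrm{N}+O_i^\mathrm{F}}{\lambda_\mathrm{N}+\lambda_\mathrm{F}},\qquad
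 Y_i=\frac{O_i^\mathrm{N}}{\lambda_\mathrm{N}}-\frac{O_i^\mathrm{F}}{\lambda_\mathrm{F}}.
\end{equation}
At $a=0$, the mean of $Y_i$ vanishes for all values of the nuisance parameters, and the two Poisson contributions to its covariance with $X_i$ cancel. The $Y_i$ are thus uncorrelated with each other and with all the $X_l$, and have variance $(1+r)n_i(\lambda_\mathrm{N}^{-1}+\lambda_\mathrm{F}^{-1})$. With oscillation their mean is $an_i(s_i^\mathrm{F}-s_i^\mathrm{N})$. Hence
\begin{equation}
 I=I_X+I_Y,\qquad
 I_Y=\frac{\lambda_\mathrm{N}\lambda_\mathrm{F}}{\lambda_\mathrm{N}+\lambda_\mathrm{F}}\sum_i\frac{n_i(s_i^\mathrm{F}-s_i^\mathrm{N})^2}{1+r},
\end{equation}
and the sum equals $1487$ for Table~\ref{tab:n}. The term $I_X$ is the single-detector information of Sec.~\ref{sec:near}, with $\lambda=\lambda_\mathrm{N}+\lambda_\mathrm{F}$ and $s_i=s_i^\mathrm{N}+f(s_i^\mathrm{F}-s_i^\mathrm{N})$, where $f=\lambda_\mathrm{F}/\lambda$.

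Equal yields do not make the best use of the mass. The Cauchy--Schwarz inequality gives
\begin{equation}
 \left(\frac1{\lambda_\mathrm{N}}+\frac1{\lambda_\mathrm{F}}\right)\left(\lambda_\mathrm{N}+\rho^2\lambda_\mathrm{F}\right)\ge(1+\rho)^2,
\end{equation}
with equality for $\lambda_\mathrm{N}=\rho\lambda_\mathrm{F}$. This is the optimal allocation familiar from sampling theory~\cite{Neyman}. Relative to equal yields, it multiplies $I_Y$ by
\begin{equation}
 \frac{2(1+\rho^2)}{(1+\rho)^2}=1.35 .
 \label{eq:gain}
\end{equation}
In the parent model, moving mass to the near site also increases $I_X$ substantially.

We take $\lambda_\mathrm{N}=3$ and $\lambda_\mathrm{F}=0.866$, which is close to this optimum and keeps $M=15.9$. The near detector then consists of three SND modules centered at $31.5$~m. Their 9~m length adds $0.007$ to $v$ and changes each $s_i^\mathrm{N}$ by less than $0.015$, which we neglect. We bound $I_X$ from below by $S^2/V(0)$. For $\sn=10\%$, Tables~\ref{tab:n} and~\ref{tab:sums} give
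\begin{equation}
 I_X\ge\frac{(470-583f)^2}{733/\lambda+460}\quad\text{for }w^{(1)},\qquad
 I_X\ge\frac{(360-458f)^2}{562/\lambda+199}\quad\text{for }w^{(2)}.
 \label{eq:IX}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{ccc|c|cc|cc}
\hline
 & & & & \multicolumn{2}{c|}{$I_X$} & \multicolumn{2}{c}{$\Ut$}\\
$\lambda_\mathrm{N}$ & $\lambda_\mathrm{F}$ & $M$ & $I_Y$ & bin-wise & parent & bin-wise & parent\\
\hline
1 & 0.1 & 2.5 & 135 & 57 & 154 & 0.024 & 0.019\\
1 & 1 & 15.9 & 744 & 33 & 63 & 0.0116 & 0.0114\\
3 & 0.866 & 15.9 & 999 & 50 & 192 & 0.0100 & \textbf{0.0094}\\
\hline
\end{tabular}
\caption{Sensitivity with two detectors from $a=Z/\sqrt I$, for $Z^2=1.64$, $\dm=525\eV^2$, $\sn=10\%$ and $2\times10^{20}$ POT. The first two rows are the layouts of Ref.~\cite{Choi24}. The parent values of $I_X$ are lower bounds, obtained with $w^{(1)}$, with $w=(1,1,-0.4,0,0,-0.1,-0.2)$ and with $w^{(2)}$, respectively.}
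\label{tab:far}
\end{table}

The results are shown in Table~\ref{tab:far}. As a check, equal yields with the bin-wise model and $Z^2=4.61$ give $\Ut=0.020$, in agreement with Ref.~\cite{Choi24}. At the same sites, exposure and total mass, the new layout and analysis raise the information from $777$ to $1191$. The one-sided limit improves from $0.0116$ to $0.0094$, and the $Z^2=4.61$ limit from $0.020$ to $0.016$. More than half of this gain comes from the division of the mass. For $6\times10^{20}$ POT both yields triple, so that $I\ge2997+267$ and the one-sided limit is $0.0056$.

The two-detector limits of Ref.~\cite{Choi25} use other yields and backgrounds, and cannot be compared directly with Table~\ref{tab:far}. However, the factor in Eq.~(\ref{eq:gain}) does not depend on the spectrum, the exposure or the background level. It applies to their setup as well, where it equals $1.39$.

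%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:con}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the direct and chain tau neutrinos from $D_s$ decay share one distribution of Doppler factors, for any production mechanism and any aperture. A single detector therefore contains a comparison between two values of $L/E$, with nearly the lever arm of the far detector proposed for SHiP.

For 6,300 events, $R_\mathrm{s/b}=10$ and a production uncertainty of 10\% (20\%), the near detector reaches $\Ut\simeq0.023\ (0.032)$ near $\dm=500\eV^2$. The earlier error model gives $0.037\ (0.063)$ under the same conditions. With the full exposure and a 10\% uncertainty the reach is $0.017$, about three times below the IceCube-DeepCore limit. With two detectors the improvement is smaller, from $0.0116$ to $0.0094$ at equal mass, because the near--far ratio already removes the flux uncertainty.

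The factorization in Eq.~(\ref{eq:fact}) is general, while the numerical limits are projections for an approximate benchmark spectrum and response. They require the energy dependence of the response to be controlled to a few per cent, which we have not shown to be achievable. Like the earlier projections, they also assume a target that identifies tau decays event by event, which the silicon--tungsten design simulated in Ref.~\cite{SHiP26} does not. Equations~(\ref{eq:mu})--(\ref{eq:CS}) can be applied to any such target once its response matrix replaces Table~\ref{tab:n}.

\end{document}
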